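\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\setlist[enumerate]{label={(\arabic*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Galeski}{Ga\l\k{e}ski}
\newcommand{\Hajlasz}{Haj\l asz}
\DeclareMathOperator{\carr}{carr}
\DeclareMathOperator{\sd}{sd}
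\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Smoothing Lipschitz Maps into Heisenberg Groups\\ by Skeletal Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lipschitz map into the Heisenberg group $\Heis^n$ has rank at most $n$, but it need not be close to any $n$-dimensional map. We determine the dimensions in which it can always be smoothed. Every locally Lipschitz map $\R^m\to\Heis^n$ is a locally uniform limit of smooth horizontal maps if and only if $n=1$, or $m\le n+2$, or $n=2$ and $m\le 6$.

The same method decides, for all dimensions and ranks, whether $C^1$ maps of bounded rank are locally uniform limits of smooth ones, a problem raised by \Galeski. For maps of rank two from $\R^n$ to itself this holds exactly when $n\le5$.

One step parallels a principle of Scalbi's thesis: when all chains of the next dimension are thin, a differential character becomes a cohomology class. We use this step to push any map of rank two from a complex of dimension $2d$ into the $d$-skeleton. The counterexamples come from a class of order two in the homotopy groups of the $2$-skeleton of the $5$-simplex.
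\end{abstract}

\noindent\textbf{Keywords:} Heisenberg groups, thin maps, skeletal diffeologies, smooth approximation, Hopf invariants.

\section{Introduction}

Crumple a sheet of paper and allow it to pass through itself. A smooth map from a cube into this sheet has rank at most two, whatever the dimension of the cube. One might guess that, up to a small error, every map of low rank arises in such a way. The error is needed, since Kaufman \cite{Kau} constructed a $C^1$ map of rank at most one from a cube onto a square. His map is a limit of maps into trees, however, so it agrees with the guess.

To make the guess precise, we compare three senses in which a map $F$ on $\R^m$ can be at most $d$-dimensional:
\begin{enumerate}
\item its derivative has rank at most $d$ almost everywhere;
\item on each cube it factors through a finite simplicial complex of dimension $d$;
\item it locally factors, by smooth maps, through an open subset of $\R^d$.
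\end{enumerate}
The first is the usual thinness condition of gauge theory. With $d=n$ it holds for every Lipschitz map into the Heisenberg group $\Heis^n$. The third defines Kihara's \textit{$d$-skeletal diffeology}, which Scalbi \cite{Sca} used to describe differential characters. The continuous maps in (2) and the maps in (3) have the same closure under locally uniform convergence. We decide when this closure contains the maps in (1).

\begin{main}\label{thm:A}
Let $m,n\ge1$. Every locally Lipschitz map $\R^m\to\Heis^n$ is a locally uniform limit of smooth horizontal maps if and only if
\[
n=1,\qquad\text{or}\qquad m\le n+2,\qquad\text{or}\qquad n=2\ \text{ and }\ m\le6 .
\]
\end{main}

\begin{main}\label{thm:B}
Let $m,n,r\ge1$ and put $\ell=\min(m-1,n)$. Every $C^1$ map $\R^m\to\R^n$ of rank at most $r$ is a locally uniform limit of smooth maps of rank at most $r$ if and only if
\[
r=1,\qquad\text{or}\qquad \ell\le r,\qquad\text{or}\qquad r=2\ \text{ and }\ \ell\le4 .
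\]
\end{main}

What is new in both theorems is the two-dimensional case, in both directions. The remaining cases follow from earlier work, which we recall below. The positive direction is the first instance of a statement that holds in all dimensions.

\begin{main}\label{thm:C}
Let $d\ge2$ and $\min(m-1,n)\le 2d$. Every locally Lipschitz map $\R^m\to\R^n$ of rank at most two almost everywhere is a locally uniform limit of $d$-skeletal plots, and hence of smooth maps of rank at most $d$.
\end{main}

One step of our proof parallels the main idea of \cite{Sca}. A differential character of degree $k+1$ fails to be a homology invariant because its curvature has non-zero integrals over $(k+1)$-chains. In the $k$-skeletal diffeology these chains are thin, the integrals vanish, and the character becomes a cohomology class. New invariants therefore appear when the space is replaced by its skeleton. The parallel lies in the first of our two arguments, although we do not need the main theorem of \cite{Sca}.

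First, the intersection number with a segment in $\R^3$ is a $2$-cochain whose curvature sits at the two end points. Along a thin map it becomes a cocycle, so it defines a circle bundle on the domain. For a suitable short segment this bundle is trivial. A trivialization then tells us how to steer the map around certain sets of codimension three, and this proves Theorem \ref{thm:C}.

Second, we replace each simplex $\Delta^n$ by its $2$-skeleton and regard the resulting homotopy groups as a cosimplicial abelian group. In degree five we find a cocycle that is not a coboundary. An infinite sum over subdivisions turns it into a coboundary among thin maps. The null-homotopy which expresses this relation is the counterexample.

\subsection{Motivation}

Gromov \cite{Gro} showed that every continuous map from a complex of dimension at most $n$ into $\Heis^n$ can be approximated by piecewise smooth horizontal maps. For domains of higher dimension the closest earlier work is that of Wenger--Young \cite{WY14}. They proved that Lipschitz maps from a cube into $\Heis^1$ factor through trees. For $n\ge3$ they constructed Lipschitz maps $\R^{n+3}\to\Heis^n$ that are far from all $n$-dimensional maps. This construction needs a non-zero class in $\pi_k(S^n)$, $k>n$, which distributes over sums, such as a suspension. The sphere $S^2$ has no such class, so $\Heis^2$ was left undecided.

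The Euclidean problem has a parallel history. \Galeski\ \cite{Gal} conjectured that $C^1$ maps of bounded rank can always be approximated by smooth ones. Goldstein--\Hajlasz\ disproved this for every rank $r\ge3$ \cite{GH18} and proved it for rank one on simply connected domains \cite{GH22}. In rank two there was evidence of rigidity. \Hajlasz--Schikorra--Tyson \cite{HST} observed that $2$-forms pull back to closed forms under such maps, and used this to define a Hopf invariant. Guth \cite{Gut} and Goldstein--\Hajlasz--Pankka \cite{GHP} showed that maps $S^4\to S^3$ of rank at most two are null-homotopic.

We take several techniques from this literature. Filling the holes of a ball by smaller and smaller copies of a construction is the method of \cite{Kau,WY14}, and its $C^1$ version is from \cite{GHP}. The use of $S^1=K(\Z,1)$ to pass from cohomology to extension of maps is classical in dimension theory, see \cite{Wal}. The homology class in Lemma \ref{lem:homology} is a well-known operation on simplicial commutative algebras, see \cite{Dwy}.

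\subsection{Outline}

Section \ref{sec:thin} introduces thin maps and compressions. Section \ref{sec:compress} proves the compression theorem. Section \ref{sec:class} constructs the obstruction class, and Section \ref{sec:example} realizes it in $\R^5$ and in $\Heis^2$. The main theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:outlook} lists what remains open. Three technical lemmas are proved in the appendix.

\section{Thin Maps and Skeletal Diffeologies}\label{sec:thin}

\subsection{Heisenberg Groups}

We identify $\Heis^n$ with $\R^{2n+1}$ by exponential coordinates and give it the Carnot--Carath\'eodory metric. Left translations are volume-preserving affine maps. The dilations $\delta_\lambda$ are linear, and they multiply distances by $\lambda$ and volumes by $\lambda^{2n+2}$. The Hausdorff measure $\Hm^{2n+2}$ is a multiple of Lebesgue measure, and the identity $\Heis^n\to\R^{2n+1}$ is a locally Lipschitz homeomorphism. Smooth horizontal maps have rank at most $n$. We use three known results.

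\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{AK,Mag})} If $k>n$, then the image of a Lipschitz map from a subset of $\R^k$ to $\Heis^n$ is $\Hm^k$-null.
\item \textup{(\cite{Gro,WY10})} If $k<n$, then every $L$-Lipschitz map $S^k\to\Heis^n$ has a $c_nL$-Lipschitz extension to the ball.
\item \textup{(\cite[Sections 3.4--3.5]{Gro})} Every continuous map from a finite complex of dimension at most $n$ to $\Heis^n$ is a uniform limit of maps which are smooth and horizontal on each simplex of some subdivision.
\end{enumerate}
\end{theorem}

\subsection{Thin Maps and Compressions}

\begin{definition}[see \cite{Sca}, Section 5.1]
A \textbf{$d$-skeletal plot} of $\R^n$ is a smooth map into $\R^n$ which locally factors, by smooth maps, through an open subset of $\R^k$ with $k\le d$.
\end{definition}

\begin{definition}
Let $X$ be a compact polyhedron. A Lipschitz map $F$ from $X$ to a Euclidean space is \textbf{thin} if $\Hm^3(F(\sigma))=0$ for every affine $3$-simplex $\sigma\subset X$.
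\end{definition}

A thin map stays thin when it is followed by a Lipschitz map defined on its image.

\begin{lemma}\label{lem:thin}
Let $F$ be a locally Lipschitz map $\R^m\to\R^n$ of rank at most two almost everywhere, or a locally Lipschitz map $\R^m\to\Heis^2$. Then $F$ is thin on every compact polyhedron in $\R^m$.
\end{lemma}

\begin{proof}
The second case follows from Theorem \ref{thm:known}(1). In the first case fix a $3$-simplex $\sigma$. By Fubini's theorem, for almost every $v$ the $3\times3$ minors of the derivative of $F(\,\cdot+v)|_\sigma$ vanish almost everywhere. As $v\to0$ these maps converge uniformly to $F|_\sigma$ with bounded Lipschitz constants. Minors are weakly continuous under such convergence, so they vanish for $F|_\sigma$ too. Now apply the area formula.
\end{proof}

For a point $p$ of a simplicial complex $K$, let $\carr(p)$ be the smallest closed simplex containing $p$.

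\begin{definition}
Let $F,G\colon X\to K$ be continuous. We say that $G$ is \textbf{carried} by $F$ if $G(x)\in\carr F(x)$ for all $x$. If in addition $G$ takes values in the skeleton $K^{(d)}$, we call it a \textbf{$d$-compression} of $F$.
\end{definition}

\begin{lemma}\label{lem:push}
Let $K$ be a finite complex and $Z\subset K$ a compact set with $\Hm^{k+1}(Z)=0$. There is a Lipschitz map $\rho\colon Z\to K^{(k)}$ with $\rho(p)\in\carr(p)$ for all $p$.
\end{lemma}

\begin{proof}
If $\dim K>k$, project each top simplex radially from an interior point outside $Z$. This is Lipschitz on $Z$, so the image is again $\Hm^{k+1}$-null. Repeat.
\end{proof}

Call a map on $\R^m$ \textbf{approximately $d$-dimensional} if, on every cube, it is a uniform limit of maps that factor continuously through finite complexes of dimension at most $d$.

\begin{lemma}\label{lem:approx}
An approximately $d$-dimensional map $\R^m\to\R^n$ is a locally uniform limit of $d$-skeletal plots. If the target is $\Heis^d$, these can be chosen horizontal.
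\end{lemma}

\begin{proof}
On a large ball, approximate the map by $u\circ g$, where $g$ takes values in a finite $d$-complex $P$. After subdividing $P$ and perturbing $u$, we may assume that $u$ is affine on each simplex. In the Heisenberg case we make it smooth and horizontal on each simplex instead, by Theorem \ref{thm:known}(3). By Lemma \ref{lem:smooth} we may also assume that $g$ is smooth and locally takes values in a single closed simplex. Then $u\circ g$ is a plot of the required kind. Finally, precompose with a smooth map from $\R^m$ into the ball which is the identity on a slightly smaller ball.
\end{proof}

\section{Compressing Thin Maps}\label{sec:compress}

This section proves the following result.

\begin{theorem}\label{thm:compress}
Let $d\ge2$, let $X$ be a compact polyhedron, and let $K$ be a finite simplicial complex of dimension at most $2d$. Every thin map $F\colon X\to K$ has a $d$-compression.
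\end{theorem}

The proof has two steps. The first uses thinness to construct a circle-valued function. The second places the set we wish to avoid inside a plane of codimension two, where this function can be used.

\subsection{Trivializing a Circle Bundle}

\begin{lemma}\label{lem:circle}
Let $g=(z,h)\colon X\to\C\times\R$ be thin, let $a>0$, and put
\[
A=\{|z|\ge a\},\qquad S=\{h=0\}.
\]
Let $\T_0$ be a triangulation of $X$ such that $z$ oscillates by less than $a/2$ on each simplex. Suppose that $(y,0)\notin g(\T_0^{(2)})$ for some $y$ with $|y|<a/2$. Then $z/|z|\colon A\to S^1$ extends to a continuous map $\phi\colon A\cup S\to S^1$.
\end{lemma}

\begin{proof}
Let $L_0$ be the union of the simplices of $\T_0$ that meet $A$, so that $|z|>a/2$ on $L_0$. Choose $\delta>0$ and an open disc $B\subset\{|z|<a/2\}$ around $y$ such that $B\times[-2\delta,2\delta]$ misses the compact set $g(\T_0^{(2)})$. Let $\T$ be a subdivision of $\T_0$ on whose simplices $h$ oscillates by less than $\delta$. Let $L$ be the union of the simplices of $\T$ that meet $S$, so that $|h|<\delta$ on $L$.

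The set $g(\T^{(3)})$ is null in $\C\times\R$ because $g$ is thin, and $z(\T^{(1)})$ is null in $\C$. By Fubini's theorem we can choose $y'\in B\setminus z(\T^{(1)})$ and numbers $-2\delta<t_-<-\delta$ and $\delta<t_+<2\delta$ such that the end points of the segment
\[
w=\{y'\}\times[t_-,t_+]
\]
lie outside $g(\T^{(3)})$. For an oriented $2$-simplex $\sigma$ of $\T$, let $c(\sigma)$ be the intersection number of $g(\sigma)$ with $w$. That is, $c(\sigma)$ is the class of $g|_\sigma$ in
\[
H_2(\R^3\setminus\partial w,\ \R^3\setminus w)\cong\Z .
\]
The image of every $3$-simplex misses $\partial w$, so $c$ is a cocycle. It vanishes on $L_0$ and on all simplices inside $\T_0^{(2)}$, because their images miss $w$. Its class in $H^2(X,L_0;\Z)$ can be computed with $\T_0$, and is therefore zero.

Now consider the map $u=(z-y')/|z-y'|$ on $L_0\cup L^{(1)}$. For a $2$-simplex $\sigma$ of $L$, the winding number of $u$ on $\partial\sigma$ is the intersection number of $g(\sigma)$ with the line $\{y'\}\times\R$. This equals $c(\sigma)$, since $|h|<\delta$ on $\sigma$. Hence the obstruction cocycle of $u$ is the restriction of $c$ to $(L_0\cup L,L_0)$, and it is a coboundary. As $S^1$ has no higher homotopy groups, $u|_{L_0}$ extends to $L_0\cup L$. On $L_0$ the map $u$ is homotopic to $z/|z|$, so the homotopy extension property finishes the proof.
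\end{proof}

\begin{remark}
A smooth version of $c$ is the integral of $g^*\beta$, where $\beta$ is a $2$-form supported near $w$. The form $d\beta$ is not zero, but it integrates to zero over thin $3$-chains. This is the mechanism by which characters descend to skeletal homology in \cite[Section 5.2]{Sca}.
\end{remark}

\subsection{The Dual Skeleton of a Simplex}

Let $d\ge2$ and $\Delta=\Delta^{2d}$. Let $\zeta\colon\Delta\to\C$ be the affine map which sends the vertices to the $2d+1$ roots of unity of order dividing $2d+1$. Write $\Pi_y=\zeta^{-1}(y)$.

\begin{lemma}\label{lem:dual}
There is a closed disc $D$ centered at $0$ such that the following holds for all $y\in D$.
\begin{enumerate}
\item There is a retraction $\kappa\colon\zeta^{-1}(D)\to\Pi_y$ such that $(\zeta,\kappa)$ is a homeomorphism onto $D\times\Pi_y$, and such that $\kappa(p)$ lies in the same open face of $\Delta$ as $p$.
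\item For every finite set $E\subset\Pi_y$ there are a compact set $\Lambda\subset\Pi_y\setminus E$ and a continuous map $\rho\colon\Delta\setminus\Lambda\to\Delta^{(d)}$ with $\rho(p)\in\carr(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2d+1$ is odd, no edge has $0$ in its image. Choose $D$ disjoint from $\zeta(\Delta^{(1)})$. For each face $\sigma$, the polygon $\zeta(\sigma)$ either misses $D$ or contains $D$ in its interior. In the second case we call $\sigma$ \textit{active}. The faces of the convex polytope $\Pi_y$ are the sets $\sigma\cap\Pi_y$ with $\sigma$ active, and these have dimension $\dim\sigma-2$.

Each active triangle contains exactly one point of $\Pi_y$, which depends affinely on $y$. Averaging these points over the active triangles of an active face $\sigma$ gives an interior point of $\sigma\cap\Pi_y$. The averages are the vertices of a derived triangulation of $\Pi_y$, whose combinatorics does not depend on $y$. The resulting simplicial identifications of the fibers prove (1).

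A closed half-plane with $0$ on its boundary contains at most $d+1$ of the roots of unity. Hence every face of dimension greater than $d$ is active. We define $\Lambda\cap\sigma$ by induction on $\dim\sigma$. It is empty if $\dim\sigma\le d$. Otherwise it is the cone over $\Lambda\cap\partial\sigma$ with apex an interior point $c_\sigma$ of $\sigma\cap\Pi_y$, and it has dimension $\dim\sigma-d-1$.

Suppose that $\Lambda\cap\partial\sigma$ misses $E$. The cone can meet $E$ only if $c_\sigma$ lies in the affine span of a point of $E$ and a (possibly empty) simplex of $\Lambda\cap\partial\sigma$. These finitely many spans have dimension at most $\dim\sigma-d-1<\dim\sigma-2$, so we can choose $c_\sigma$ outside them. Radial projection from $c_\sigma$ maps $\sigma\setminus\Lambda$ to $\partial\sigma\setminus\Lambda$. Composing these projections in order of decreasing dimension gives $\rho$.
\end{proof}

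\begin{proof}[Proof of Theorem \ref{thm:compress}]
Suppose first that $K=\Delta$. Let $a$ be the radius of $D$, put $z=\zeta\circ F$, and choose $\T_0$ as in Lemma \ref{lem:circle}. By the area formula there is $y$ with $|y|<a/2$ for which $z^{-1}(y)\cap\T_0^{(2)}$ is finite. Let $E\subset\Pi_y$ be its image under $F$, and take $\kappa,\Lambda,\rho$ from Lemma \ref{lem:dual}. Put
\[
h(x)=\operatorname{dist}\bigl(F(x),\kappa^{-1}(\Lambda)\bigr).
\]
The map $(z,h)$ is a Lipschitz function of $F$, so it is thin. It takes the value $(y,0)$ exactly on $F^{-1}(\Lambda)$, which misses $\T_0^{(2)}$. Lemma \ref{lem:circle} gives $\phi\colon A\cup S\to S^1$.

By Tietze's theorem, $a\phi$ extends from $(A\cup S)\cap z^{-1}(D)$ to a map $z'\colon z^{-1}(D)\to D$. Note that $z'=z$ where $|z|=a$. We can therefore define a continuous map $G\colon X\to\Delta$ by
\[
G=F\ \text{ on }A,\qquad (\zeta,\kappa)\circ G=(z',\kappa\circ F)\ \text{ on }z^{-1}(D).
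\]
It is carried by $F$. If $G(x)\in\Lambda$, then $z'(x)=y$ and $\kappa F(x)\in\Lambda$. The second condition says that $x\in S$, so $|z'(x)|=a$, a contradiction. Thus $G$ misses $\Lambda$, and $\rho\circ G$ is a $d$-compression of $F$.

For general $K$, let $K'$ be the barycentric subdivision. Let $\lambda\colon K'\to\Delta$ be the simplicial map sending the barycenter of each $i$-simplex to the $i$th vertex. It is injective on each simplex. Take a $d$-compression $\bar G$ of $\lambda\circ F$. For each closed simplex $\sigma$ of $K'$ put $G=(\lambda|_\sigma)^{-1}\circ\bar G$ on $F^{-1}(\sigma)$. These maps agree on overlaps and define a $d$-compression of $F$ in $K'$. Finally, compose with a simplicial map $K'\to K$ that sends each barycenter to a vertex of its simplex.
\end{proof}

\section{The Homotopy Groups of Skeletal Simplices}\label{sec:class}

Write $P^n$ for the $2$-skeleton of $\Delta^n$. These complexes form a cosimplicial space with cofaces $d^i$. They are simply connected, so we ignore base points.

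\begin{theorem}\label{thm:class}
Let $q\in\{5,6\}$. There is a class $\mu\in\pi_q(P^5)$ such that
\begin{enumerate}
\item $\sum_{i=0}^6(-1)^id^i_*\mu=0$ in $\pi_q(P^6)$, and
\item $\mu$ is not in the subgroup generated by the images of the six maps $d^i_*\colon\pi_q(P^4)\to\pi_q(P^5)$.
\end{enumerate}
\end{theorem}

We detect $\mu$ by a Hopf invariant. For a finitely generated free abelian group $H$ and an abelian group $A$, let $\Sym(H;A)$ be the group of symmetric tensors in $H\otimes H\otimes A$. Equivalently,
\[
\Sym(H;A)=\Hom(S^2H^*,A),
\]
where $H^*$ is the dual of $H$ and $S^2$ is the symmetric square. We write $\pi^s_k$ for the stable homotopy groups of spheres. The facts about James--Hopf invariants and Hilton's theorem used below can be found in \cite{Whi}.

\begin{lemma}\label{lem:hopf}
For finite simply connected $2$-complexes $P$ and $j\ge3$ there are homomorphisms
\[
\gamma\colon\pi_j(P)\to\Sym(H_2P;\pi^s_{j-3}),
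\]
natural for all continuous maps. For $j=3$ they are isomorphisms. If $x\in\pi_3(P)$, and $b\in\pi_j(S^3)$ is a suspension with stable class $b^s$, then $\gamma(x\circ b)=\gamma(x)\otimes b^s$.
\end{lemma}

\begin{proof}
Up to homotopy $P=\Sigma W$, where $W$ is a finite wedge of circles. Let $\gamma$ be the second James--Hopf invariant followed by stabilization,
\[
\pi_j(\Sigma W)\to\pi_j(\Sigma (W\wedge W))\to\pi^s_j(\Sigma (W\wedge W))=H_2P\otimes H_2P\otimes\pi^s_{j-3}.
\]
The first map is induced by a natural map $\Omega\Sigma W\to\Omega\Sigma(W\wedge W)$. Thus it is a homomorphism, it commutes with precomposition by suspensions, and it is natural for suspended maps. A map between wedges of $2$-spheres is determined up to homotopy by its effect on $H_2$, so it is homotopic to a suspension. Hence $\gamma$ is natural for all maps.

For $j=3$, the group $\pi_3(P)$ has a basis consisting of the Hopf classes $\iota_i\circ\eta$ and the Whitehead products $[\iota_i,\iota_k]$ with $i<k$. Up to sign, $\gamma$ sends them to $e_i\otimes e_i$ and $e_i\otimes e_k+e_k\otimes e_i$. These form a basis of $\Sym(H_2P;\Z)$.

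It remains to show that the image is symmetric for every $j$. By Hilton's theorem and naturality, it suffices to consider a class $w\circ\beta$ in a wedge of $k$ spheres, where $w$ is an iterated Whitehead product that involves each inclusion exactly once. For $k=1$ every tensor is symmetric. For $k\ge2$ the class vanishes when any one sphere is collapsed. If $k\ge3$, each basis tensor survives one of these collapses, so $\gamma(w\circ\beta)=0$. If $k=2$, only $e_1\otimes e_2$ and $e_2\otimes e_1$ can occur. Their coefficients agree, because $[\iota_1,\iota_2]=[\iota_2,\iota_1]$ is invariant under interchanging the spheres.
\end{proof}

\begin{lemma}\label{lem:homology}
The simplicial abelian group $A_n=S^2(H_2P^n)^*$ has homology $\Z/2$ in degree five.
\end{lemma}

\begin{proof}
The group $H_2P^n$ consists of the $2$-cycles of $\Delta^n$. The coboundary identifies its dual with the group of normalized $3$-cocycles of $\Delta^n$. As $n$ varies, these groups form the standard model of $K(\Z,3)$. By the Dold--Kan correspondence this is the reduced free abelian group on the simplicial set $S^3=\Delta^3/\partial\Delta^3$. Hence $A_\bullet$ is the reduced free abelian group on $(S^3\wedge S^3)/(\Z/2)$, where $\Z/2$ interchanges the factors.

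The interchange on $\R^3\oplus\R^3$ has three eigenvalues $+1$ and three eigenvalues $-1$. The quotient is therefore
\[
S^3\wedge(\R^3/\pm)^+\cong\Sigma^4\,\R\mathrm P^2,
\]
whose fifth homology group is $\Z/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Represent the non-zero class of Lemma \ref{lem:homology} by a cycle $\chi\in A_5$ of the normalized complex, so that $d_i\chi=0$ for all $i$. By the universal coefficient theorem there is a cocycle $A_5\to\Z/2$ which is non-zero on $\chi$. Lift it to a homomorphism $A_5\to\Z$. By Lemma \ref{lem:hopf} this lift is $\gamma(x)$ for some $x\in\pi_3(P^5)$. Thus
\[
\gamma(x)(\chi)\ \text{ is odd},\qquad \sum_i(-1)^id^i_*x\in2\,\pi_3(P^6).
\]

Let $b=\eta^{q-3}\in\pi_q(S^3)$. This class is a suspension, it has order two, and its stable class $b^s$ is non-zero \cite{Tod}. Put $\mu=x\circ b$. Composition with $b$ is additive and kills $2\pi_3$, which gives (1).

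The homomorphism $\pi_q(P^5)\to\pi^s_{q-3}$ given by $\beta\mapsto\gamma(\beta)(\chi)$ vanishes on the image of each $d^i_*$, since $d_i\chi=0$. Its value on $\mu$ is $b^s\neq0$. This gives (2).
\end{proof}

\section{A Thin Map without a Compression}\label{sec:example}

We treat two geometries at once:
\[
(\G,q)=(\R^5,5)\qquad\text{or}\qquad(\G,q)=(\Heis^2,6).
\]
In both cases the underlying space is $\R^5$, and $q$ is the Hausdorff dimension. Diameters and Lipschitz constants refer to the metric of $\G$, while $|\cdot|$ and the words ``within $\varepsilon$'' refer to the Euclidean metric. We write $B^j$ for the closed unit ball of $\R^j$.

\begin{theorem}\label{thm:example}
There are a Lipschitz map $F\colon\R^{q+1}\to\G$ and a number $\varepsilon>0$ such that no map $\R^{q+1}\to\R^5$ of class $C^{q-3}$ and rank at most two is within $\varepsilon$ of $F$ on $B^{q+1}$. For $\G=\R^5$, the map $F$ is of class $C^1$ and has rank at most two.
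\end{theorem}

Fix a non-degenerate $5$-simplex $T\subset\R^5$, with barycentric coordinates $x_0,\dots,x_5$. Define a locally Lipschitz map $R\colon\R^5\to T$ by
\[
R(x)_i=\frac{\max(x_i-\tfrac17,0)}{\sum_k\max(x_k-\tfrac17,0)} .
\]
The denominator is at least $\frac17$. Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:R}
p\in T,\quad |x-p|\le2\varepsilon\quad\Longrightarrow\quad R(x)\in\carr(p).
\end{equation}

\subsection{Subdivisions and Their Realization}

Take the successive subdivisions $T=K_0,K_1,K_2,\dots$ of Lemma \ref{lem:triang}. They depend on an integer $N$. Simplices of $K_k$ have diameter at most $C_0N^{-k}$. A $5$-simplex of $K_k$ contains at most $C_0N^q$ simplices of $K_{k+1}$, and a $4$-simplex contains at most $C_0N^{q-1}$. The constant $C_0$ does not depend on $N$. We can therefore fix $N$ so large that the interior of $\frac14B^q$ contains $C_0N^{q-1}$ disjoint closed balls of radius $2/N$, and the interior of $\frac14B^{q+1}$ contains $C_0N^q$ such balls. From now on $C$ denotes constants that may depend on $N$ and $\varepsilon$, but not on the level $k$ or the simplex.

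Let $V$ be the set of all vertices of all $K_k$, and choose a total order on it. We orient all simplices by this order and write $v(s)$ for the least vertex of $s$. Let $P(V)$ be the $2$-skeleton of the abstract full simplex on $V$.

\begin{lemma}\label{lem:real}
There is a map $\Phi\colon P(V)\to\G$ with $\Phi(v)=v$ for $v\in V$, which on each simplex $\tau$ is within $\varepsilon$ of the affine map and has Lipschitz constant at most $C$ times the diameter of the vertex set of $\tau$. For $\G=\R^5$ it is affine on each simplex.
\end{lemma}

\begin{proof}
Only $\G=\Heis^2$ needs an argument. Subdivide $P(V)$ barycentrically $k_0$ times and use the affine map on the new vertices. Extend over edges by geodesics and over triangles by Theorem \ref{thm:known}(2).

Taking the convex hull increases diameters by at most a constant factor, as one sees by translating and dilating a set into the unit ball. This gives the Lipschitz bound, with a constant depending on $k_0$. For large $k_0$ the affine images of the small simplices have uniformly small diameter, since $T$ is compact. Then $\Phi$ is within $\varepsilon$ of the affine map.
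\end{proof}

For a simplex $s$ of $K_k$, let $\Delta_s$ be the abstract full simplex on the vertices of $K_{k+1}$ that lie in $s$. Let $P_s\subset P(V)$ be its $2$-skeleton. Both $s$ and its subdivision
\[
\sd s=\sum_{s'}o_{s'}\,s',\qquad o_{s'}=\pm1,
\]
are simplicial chains of $\Delta_s$. Put $\D s=0$ for vertices. In general let $\D s$ be the cone, from the least vertex of $\Delta_s$, over the cycle $\sd s-s-\D\partial s$. Then $\D s$ is a chain of $\Delta_s$, and
\begin{equation}\label{eq:homotopy}
\partial\D s+\D\partial s=\sd s-s .
\end{equation}

The \textit{type} of $s$ is the isomorphism class of the ordered complex $K_{k+1}|_s$, together with the subcomplexes given by the faces of $s$. There are finitely many types. The type determines the signs $o_{s'}$, the chain $\D s$, and the types of the faces. All choices below are made once for each type, which is the source of our uniform bounds.

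Every $5$-simplex of $\Delta_s$ gives an order-preserving inclusion $P^5\to P_s$. Pushing forward the class of Theorem \ref{thm:class} defines a homomorphism
\[
\mu\colon C_5(\Delta_s)\to\pi_q(P_s).
\]
By part (1) of that theorem it vanishes on boundaries.

We call a map from a manifold to a simplicial complex \textit{simplicially smooth} if it is smooth in barycentric coordinates and locally takes values in a single closed simplex. Lemma \ref{lem:smooth} supplies such maps.

\subsection{Spheres in the Facets}

\begin{construction}\label{con:omega}
Let $t$ be a $4$-simplex of $K_k$. For the $4$-simplices $t'\subset t$ of $K_{k+1}$, choose disjoint closed balls $B_{t'}$ of radius $2/N$ in the interior of $\frac14B^q$. Choose similarities $\alpha_{t'}\colon B_{t'}\to B^q$ of degree $o_{t'}$. Choose also a simplicially smooth map $a_t\colon B^q\to P_t$ which equals $v(t)$ outside $\frac12B^q$, equals $v(t')$ near $B_{t'}$, and represents $\mu(\D t)$. Define $\omega_t\colon B^q\to\G$ recursively by
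\begin{equation}\label{eq:omega}
\omega_t=\begin{cases}\omega_{t'}\circ\alpha_{t'}&\text{on }B_{t'},\\ \Phi\circ a_t&\text{elsewhere.}\end{cases}
\end{equation}
\end{construction}

The recursion defines $\omega_t$ outside the intersection of the successive generations of balls. Inside a ball of generation $l$, its local Lipschitz constant is at most
\[
CN^{-k-l}(N/2)^l=CN^{-k}2^{-l}.
\]
By Lemma \ref{lem:glue} it extends to a $CN^{-k}$-Lipschitz map on $B^q$, which satisfies \eqref{eq:omega}. All its values are within $\varepsilon$ of $t$. For $\G=\R^5$ it is $C^1$ and has rank at most two. Indeed, off the intersection it locally takes values in a triangle, and on the intersection its derivative vanishes.

\begin{construction}\label{con:f}
Fix disjoint closed round discs $E_0,\dots,E_5\subset S^q$, and identify $E_i$ with $B^q$ by a diffeomorphism of degree $(-1)^i$. Fix a simplicially smooth map $e\colon S^q\to P^5$ which represents $\mu$ and, near $E_i$, equals the least vertex of the $i$th facet.

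Let $s$ be a $5$-simplex of $K_k$ with facets $t_0,\dots,t_5$. Write $e_s$ for $e$ followed by the inclusion $P^5\to P(V)$ given by $s$. Define $f_s\colon S^q\to\G$ by
\[
f_s=\begin{cases}\omega_{t_i}&\text{on }E_i,\\ \Phi\circ e_s&\text{elsewhere.}\end{cases}
\]
\end{construction}

Informally, $f_s$ is the sum $\mu(s)+\omega(\partial s)$. The next step shows that this sum is compatible with subdivision.

\subsection{The Null-Homotopy}

Let $s$ be a $5$-simplex of $K_k$. For each $4$-simplex $t'\subset s$ of $K_{k+1}$, attach to $P_s$ a copy $S_{t'}$ of $\partial\Delta^{q+1}$, by identifying one of its vertices with $v(t')$. The result is a finite simply connected complex $Y_s$.

Identify $B^q$, by a similarity, with a ball inside an open facet of $\partial\Delta^{q+1}$. Extend $\Phi$ to $Y_s$ by using $\omega_{t'}$ on this ball in $S_{t'}$, and the constant $v(t')$ on the rest of $S_{t'}$. Then $\Phi$ is $CN^{-k}$-Lipschitz on each simplex of $Y_s$. For $\G=\R^5$ it is $C^1$ of rank at most two on each closed simplex.

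Fix a simplicially smooth map $\theta\colon B^q\to\partial\Delta^{q+1}$ which is the identity on $\frac12B^q$, sends no other point into $\frac12B^q$, and equals the attaching vertex near $\partial B^q$. Let $\theta_{t'}$ be its copy with values in $S_{t'}$. Then $\Phi\circ\theta_{t'}=\omega_{t'}$.

In the definition of $f_s$, expand each $\omega_{t_i}$ once by \eqref{eq:omega}. Then replace every $\omega_{t'}$ by $\theta_{t'}$ and omit $\Phi$. This gives a simplicially smooth map $\hat f_s\colon S^q\to Y_s$ with $\Phi\circ\hat f_s=f_s$. For a $5$-simplex $s'\subset s$ of $K_{k+1}$, the same replacement without the expansion gives $\check f_{s'}\colon S^q\to Y_s$ with $\Phi\circ\check f_{s'}=f_{s'}$. These maps depend only on the type of $s$.

\begin{lemma}\label{lem:relation}
In $\pi_q(Y_s)$ we have $[\hat f_s]=\sum_{s'}o_{s'}[\check f_{s'}]$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the homomorphism on $4$-chains of $K_{k+1}|_s$ with $\Theta(t')=[\theta_{t'}]$. By construction,
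\[
[\hat f_s]=\mu(s)+\mu(\D\partial s)+\Theta(\sd\partial s),\qquad
[\check f_{s'}]=\mu(s')+\Theta(\partial s').
\]
Since $\mu$ vanishes on boundaries, \eqref{eq:homotopy} gives $\mu(s)+\mu(\D\partial s)=\mu(\sd s)$. As $\sd\partial s=\partial\sd s$, the claim follows.
\end{proof}

\begin{construction}\label{con:F}
For the $5$-simplices $s'\subset s$ of $K_{k+1}$, choose disjoint closed balls $B_{s'}$ of radius $2/N$ in the interior of $\frac14B^{q+1}$. Choose similarities $\alpha_{s'}\colon B_{s'}\to B^{q+1}$ of degree $o_{s'}$. By Lemma \ref{lem:relation} there is a continuous map
\[
H_s\colon B^{q+1}\setminus\bigcup_{s'}\operatorname{int}B_{s'}\to Y_s
\]
which equals $\hat f_s$ on the outer sphere and $\check f_{s'}\circ\alpha_{s'}$ on $\partial B_{s'}$. We make it constant along radii near each boundary sphere. By Lemma \ref{lem:smooth} we can then make it simplicially smooth. We choose it once for each type. Define $F_s\colon B^{q+1}\to\G$ recursively by
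\[
F_s=\begin{cases}F_{s'}\circ\alpha_{s'}&\text{on }B_{s'},\\ \Phi\circ H_s&\text{elsewhere.}\end{cases}
\]
\end{construction}

The two formulas agree on $\partial B_{s'}$, and both are constant along radii near it. Inside a ball of generation $l$, the local Lipschitz constant of $F_T$ is at most $CN^{-l}(N/2)^l=C2^{-l}$. Lemma \ref{lem:glue} therefore gives a Lipschitz map
\[
F=F_T\colon B^{q+1}\to\G,\qquad F|_{S^q}=f_T .
\]
For $\G=\R^5$ it is $C^1$ of rank at most two, since this holds off the intersection of the generations and $DF=0$ on it. We extend $F$ to $\R^{q+1}$ by $F(x)=f_T(x/|x|)$ for $|x|\ge1$. This preserves all these properties.

\subsection{The Obstruction}

\begin{lemma}\label{lem:obstruction}
Let $G\colon B^{q+1}\to\R^5$ be continuous and within $\varepsilon$ of $F$ on $S^q$. Then $R\circ G$ has no $2$-compression in $T$.
\end{lemma}

\begin{proof}
Identify $T^{(2)}$ with $P^5$, and suppose that $G'$ is a $2$-compression of $R\circ G$. On $S^q$, outside the interiors of the discs $E_i$, the map $G$ is within $2\varepsilon$ of $e$. By \eqref{eq:R}, $G'$ is carried by $e$ there. In particular $G'$ is constant on $\partial E_i$, where it agrees with $e$. Linear interpolation in the carriers is a homotopy from $G'$ to $e$ on this region. It stays in $P^5$ and is fixed on each $\partial E_i$.

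On $E_i$ the map $G$ is within $2\varepsilon$ of the $i$th facet, so $G'(E_i)\subset d^i(P^4)$. It follows that
\[
[G'|_{S^q}]=\mu+\sum_i d^i_*\beta_i\in\pi_q(P^5)
\]
for some $\beta_i\in\pi_q(P^4)$. The left-hand side is zero, since $G'$ extends over the ball. This contradicts Theorem \ref{thm:class}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Suppose that $G$ is of class $C^{q-3}$, has rank at most two, and is within $\varepsilon$ of $F$ on $B^{q+1}$. Restrict it to a polyhedral neighborhood $X$ of the ball. Sard's theorem for maps $\R^{q+1}\to\R^5$ applies in class $C^{q-3}$, so $G(X)$ has measure zero. So does $RG(X)$.

By Lemma \ref{lem:thin} the map $R\circ G$ is thin. Lemma \ref{lem:push} gives a thin map $X\to\partial T$ carried by it. The complex $\partial T$ has dimension four, so Theorem \ref{thm:compress} gives a $2$-compression. This contradicts Lemma \ref{lem:obstruction}.
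\end{proof}

\begin{remark}
For $\G=\R^5$ the map $\Phi$ is affine on $P(V)$, so the argument applies to every $F_s$, with $s$ in place of $T$. Hence $F$ cannot be approximated in any neighborhood of a point that lies in all generations of balls. The local form of \Galeski's conjecture \cite[Conjecture 2]{GH18} therefore fails in rank two as well.
\end{remark}

The example also shows that the factorization through trees in \cite{WY14} has no analogue for the next Heisenberg group.

\begin{corollary}
There is a Lipschitz map $B^7\to\Heis^2$ which does not factor continuously through any compact metric space of covering dimension at most two.
\end{corollary}

\begin{proof}
If $F|_{B^7}$ factored in this way, then nerves of fine covers would approximate it by maps through finite $2$-complexes. As in Lemma \ref{lem:approx}, it would then be a uniform limit of smooth maps of rank at most two. This contradicts Theorem \ref{thm:example}.
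\end{proof}

\section{The Smoothing Theorems}\label{sec:proofs}

Throughout this section $X\subset\R^m$ is a cube.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $K$ be a finite subcomplex, containing $F(X)$, of a fine triangulation of $\R^n$. We have $\Hm^{2d+1}(F(X))=0$. This is trivial if $n\le2d$ or $m\le2d$, and it follows from the area formula if $m=2d+1$. By Lemmas \ref{lem:thin} and \ref{lem:push} there is a thin map $X\to K^{(2d)}$ carried by $F$. By Theorem \ref{thm:compress} it has a $d$-compression, whose distance from $F$ is at most the mesh of $K$. Thus $F$ is approximately $d$-dimensional, and Lemma \ref{lem:approx} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $n\le r$, any smooth approximation will do. If $m\le r+1$, then $\Hm^{r+1}(F(X))=0$ by the area formula, and we apply Lemmas \ref{lem:push} and \ref{lem:approx}. The case $r=1$ is the main theorem of \cite{GH22}. The case $r=2$ and $\ell\le4$ is Theorem \ref{thm:C} with $d=2$.

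For the converse, note that a counterexample persists when $m$ or $n$ is increased. One composes it with a projection and an inclusion, and restricts and projects any approximating maps. For $r\ge3$, Goldstein--\Hajlasz\ give a counterexample with $m=r+2$ and $n=r+1$ \cite[Example 1]{GH18}. For $r=2$, Theorem \ref{thm:example} gives one with $m=6$ and $n=5$. These cover all remaining cases.
\end{proof}

For Theorem \ref{thm:A} we need Gromov's dimension estimate \cite[Section 3.1]{Gro} in its borderline form. We recall his argument.

\begin{lemma}\label{lem:dimension}
A compact set $Z\subset\Heis^n$ with $\Hm^{n+2}(Z)=0$ has covering dimension at most $n$.
\end{lemma}

\begin{proof}
Let $Q\subset\Heis^n$ be a Lipschitz image of a finite complex of dimension at most $n$. For small $t$, its $t$-neighborhood is covered by $O(t^{-n})$ balls of radius $2t$, so it has volume $O(t^{n+2})$. A translate $gQ$ meets the ball of radius $t$ around $x$ exactly when $g^{-1}x$ lies in this neighborhood. Haar measure is invariant under translations and inversion. Hence $gQ$ misses $Z$ for almost every $g$.

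Together with Theorem \ref{thm:known}(3), this shows that every map from a finite complex of dimension at most $n$ can be perturbed off $Z$. Thus $H_i(U,U\setminus Z)=0$ for all $i\le n$ and all open sets $U$. By Alexander duality, $H^j_c(U\cap Z)=0$ for $j>n$. So $Z$ has cohomological dimension at most $n$. For finite-dimensional compacta this equals the covering dimension, by Alexandroff's theorem \cite{Wal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the three listed cases we show that $F$ is approximately $n$-dimensional, so that Lemma \ref{lem:approx} applies.

If $n=1$, then $F|_X$ factors through a metric tree by \cite[Theorem 5]{WY14}, and we retract the image of $X$ onto large finite subtrees. If $m\le n+2$, then $\Hm^{n+2}(F(X))=0$ by Theorem \ref{thm:known}(1). By Lemma \ref{lem:dimension}, the nerves of suitable fine covers of $F(X)$ have dimension at most $n$.

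If $n=2$ and $m\le6$, then $\Hm^6(F(X))=0$ in $\Heis^2$, so $F(X)$ has Lebesgue measure zero. By Lemmas \ref{lem:thin} and \ref{lem:push}, $F|_X$ carries a thin map into the $4$-skeleton of any fine triangulation of $\R^5$. Theorem \ref{thm:compress} gives a $2$-compression.

For the converse, it again suffices to treat the smallest excluded value of $m$. For $n=2$ and $m=7$ we use Theorem \ref{thm:example}, since smooth horizontal maps have rank at most two.

For $n\ge3$ and $m=n+3$ we follow \cite{WY14}. Take a smooth horizontal embedding $\iota\colon S^n\to\Heis^n$, see \cite{DHLT}. Take also a Lipschitz representative $\beta\colon S^{n+2}\to S^n$ of the non-zero suspension class $\eta^2$. By \cite[Theorem 7]{WY14}, $\iota\circ\beta$ has a Lipschitz extension to $B^{n+3}$, which we extend radially to $\R^{n+3}$. Choose a smooth map $\psi\colon\R^{2n+1}\to\R^{n+1}$ such that $\psi\circ\iota$ is the standard inclusion of $S^n$. If a smooth horizontal map $G$ were close to the extension on $B^{n+3}$, then $\psi\circ G$ would omit a point near $0$, by Sard's theorem. Radial projection from this point would contract $\beta$, which is impossible.
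\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem \ref{thm:example} shows that the bound $2d$ in Theorem \ref{thm:compress} is optimal for $d=2$. We have not proved this for any $d\ge3$. The class $\mu$ dies in the $3$-skeleton, so a different obstruction would be needed. In particular, we do not know whether there is a single $d$ such that all maps of rank two are approximately $d$-dimensional.

Our approximations are locally uniform and come with no control on derivatives. It would be interesting to know in which of the positive cases the approximating maps can be chosen with bounded Lipschitz constants.

\appendix

\section{Smoothing, Subdivision and Gluing}

\begin{lemma}\label{lem:smooth}
Let $M$ be a compact manifold, possibly with boundary, and let $K$ be a finite simplicial complex. Every continuous map $g\colon M\to K$ is a uniform limit of simplicially smooth maps carried by $g$. If $g$ is simplicially smooth near a closed set, these maps can be chosen equal to $g$ near that set.
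\end{lemma}

\begin{proof}
Let $g_v$ be the barycentric coordinates of $g$. For small $\delta>0$, choose smooth functions $g'_v$ with $|g'_v-g_v|<\delta$. Choose also a smooth function $\varphi\ge0$ which vanishes on $(-\infty,\delta]$ and satisfies $|\varphi(t)-t|\le2\delta$ for $t\ge0$. Put
\[
g''_v=\frac{\varphi(g'_v)}{\sum_u\varphi(g'_u)} .
\]
This map is smooth and within $O(\delta)$ of $g$. If $g_v(x)=0$, then $g''_v$ vanishes near $x$. Hence $g''$ maps a neighborhood of $x$ into $\carr g(x)$.

For the relative statement use $\tau g+(1-\tau)g''$. Here $\tau$ is a cut-off function which equals one near the closed set and is supported where $g$ is simplicially smooth.
\end{proof}

\begin{lemma}\label{lem:triang}
Let $\G$, $q$ and $T$ be as in Section \ref{sec:example}. There is a constant $C_0$ such that, for every integer $N\ge2$, there are successive rectilinear subdivisions $T=K_0,K_1,\dots$ with the following properties. Every simplex of $K_k$ has diameter at most $C_0N^{-k}$. Every $5$-simplex of $K_k$ contains at most $C_0N^q$ simplices of $K_{k+1}$, and every $4$-simplex contains at most $C_0N^{q-1}$.
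\end{lemma}

\begin{proof}
Let $\Gamma\subset\G$ be a cocompact lattice. It acts freely by affine maps, so $\Gamma\backslash\G$ is a compact PL manifold with affine charts. A suitable triangulation of it lifts to a $\Gamma$-invariant rectilinear triangulation $L$ of $\G$. Put $L_k=\delta_{N^{-k}}L$. The intersections of the simplices of $K_k$ with those of $L_{k+1}$ form a complex of convex polytopes. Let $K_{k+1}$ be its barycentric subdivision.

For $k\ge1$, each simplex of $K_k$ lies in a simplex of $L_k$, which gives the diameter bound. An intersection of two simplices has a bounded number of faces. It therefore suffices to count the $5$-simplices of $L_{k+1}$ that meet a given simplex $s$ of $K_k$.

Apply $\delta_{N^k}$ and a left translation, so that $s$ moves into a fixed bounded set. The simplices to be counted now have Euclidean diameter $O(1/N)$ and volume at least a constant times $N^{-q}$. There are thus $O(N^q)$ of them. If $\dim s=4$, they lie in a bounded part of the $O(1/N)$-neighborhood of a hyperplane, so there are $O(N^{q-1})$.
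\end{proof}

\begin{lemma}\label{lem:glue}
Let $j\ge2$. Call $B^j$ the ball of generation zero. Suppose that the interior of each ball of generation $l$ contains finitely many disjoint closed balls of generation $l+1$, and that the radii tend to zero uniformly in $l$. Let $Z$ be the set of points that lie in a ball of every generation. Let $F\colon B^j\setminus Z\to\G$ be locally Lipschitz, with local Lipschitz constant at most $L2^{-l}$ on the balls of generation $l$. Then $F$ has a Lipschitz extension to $B^j$, with constant at most $\frac\pi2L2^{-l}$ on each ball of generation $l$. If $\G=\R^5$ and $F$ is $C^1$ outside $Z$, then the extension is $C^1$ and $DF=0$ on $Z$.
\end{lemma}

\begin{proof}
From a ball of generation $l$, remove the interiors of the balls of some later generation. Any two remaining points can be joined in what is left by a path at most $\frac\pi2$ times as long as their distance: take the segment and replace its chords by great circle arcs. This gives the Lipschitz bound outside $Z$. The complement of $Z$ is dense and $\G$ is complete, so $F$ extends with the same bound.

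Each point of $Z$ is interior to a ball of every generation. Hence the local Lipschitz constant tends to zero there, which proves the last statement.
\end{proof}

\begin{thebibliography}{DHLT}

\bibitem[AK]{AK} L.~Ambrosio and B.~Kirchheim, \textit{Rectifiable sets in metric and Banach spaces}, Math. Ann. 318 (2000), 527--555.

\bibitem[DHLT]{DHLT} N.~DeJarnette, P.~\Hajlasz, A.~Lukyanenko and J.~Tyson, \textit{On the lack of density of Lipschitz mappings in Sobolev spaces with Heisenberg target}, Conform. Geom. Dyn. 18 (2014), 119--156.

\bibitem[Dwy]{Dwy} W.~G.~Dwyer, \textit{Homotopy operations for simplicial commutative algebras}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[Gal]{Gal} J.~\Galeski, \textit{Besicovitch--Federer projection theorem for mappings having constant rank of the Jacobian matrix}, arXiv:1612.04578.

\bibitem[GH18]{GH18} P.~Goldstein and P.~\Hajlasz, \textit{$C^1$ mappings in $\R^5$ with derivative of rank at most $3$ cannot be uniformly approximated by $C^2$ mappings with derivative of rank at most $3$}, arXiv:1804.08289.

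\bibitem[GH22]{GH22} P.~Goldstein and P.~\Hajlasz, \textit{Smooth approximation of mappings with rank of the derivative at most $1$}, arXiv:2205.09941.

\bibitem[GHP]{GHP} P.~Goldstein, P.~\Hajlasz\ and P.~Pankka, \textit{Topologically nontrivial counterexamples to Sard's theorem}, arXiv:1804.07658.

\bibitem[Gro]{Gro} M.~Gromov, \textit{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem[Gut]{Gut} L.~Guth, \textit{Contraction of areas vs.\ topology of mappings}, Geom. Funct. Anal. 23 (2013).

\bibitem[HST]{HST} P.~\Hajlasz, A.~Schikorra and J.~Tyson, \textit{Homotopy groups of spheres and Lipschitz homotopy groups of Heisenberg groups}, Geom. Funct. Anal. 24 (2014).

\bibitem[Kau]{Kau} R.~Kaufman, \textit{A singular map of a cube onto a square}, J. Differential Geom. 14 (1979).

\bibitem[Mag]{Mag} V.~Magnani, \textit{Unrectifiability and rigidity in stratified groups}, Arch. Math. 83 (2004).

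\bibitem[Sca]{Sca} N.~T.~Scalbi, \textit{Differential Cohomology as Diffeological Homotopy Theory}, PhD thesis, Instituto Superior T\'ecnico, 2024, arXiv:2408.02593.

\bibitem[Tod]{Tod} H.~Toda, \textit{Composition Methods in Homotopy Groups of Spheres}, Ann. of Math. Stud. 49, Princeton University Press, 1962.

\bibitem[Wal]{Wal} J.~J.~Walsh, \textit{Dimension, cohomological dimension, and cell-like mappings}, in: Shape Theory and Geometric Topology, Lecture Notes in Math. 870, Springer, 1981.

\bibitem[WY10]{WY10} S.~Wenger and R.~Young, \textit{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010).

\bibitem[WY14]{WY14} S.~Wenger and R.~Young, \textit{Lipschitz homotopy groups of the Heisenberg groups}, Geom. Funct. Anal. 24 (2014). Theorem numbers refer to arXiv:1210.6943.

\bibitem[Whi]{Whi} G.~W.~Whitehead, \textit{Elements of Homotopy Theory}, Grad. Texts in Math. 61, Springer, 1978.

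\end{thebibliography}

\end{document}
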